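\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\head}[1]{\medskip\noindent #1}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\title{Jordan cells of non-Hermitian SUSY partners:\\ a short proof of the Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Index Theorem of Andrianov, Cannata and Sokolov compares the Jordan cells of two Schr\"odinger
Hamiltonians with complex potentials that are intertwined by a differential operator of any order.
We give a short, self-contained proof which needs no asymptotic expansion of eigenfunctions or associated
functions. The functions normalizable at one infinity are shown to form a single infinite Jordan chain,
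and the theorem follows by counting the dimension of one vector space in two ways.
No bound on the second derivative of the potential is used, and the imaginary part of the potential need
not be small compared with its real part.
\end{abstract}

\section{Introduction}

A Hamiltonian with a complex potential may fail to be diagonalizable. An eigenfunction is then accompanied
by normalizable associated functions, with which it spans a Jordan cell. Darboux--Crum, or SUSY,
transformations \cite{crum,deift,ansok} can create and remove such cells \cite{sams}. For spectral design one
wants to read off the change in a cell from the behavior of the transformation functions at infinity.

The Index Theorem of Andrianov, Cannata and Sokolov \cite[Theorem 3]{acs} does this for a class $K$ of softly
non-Hermitian potentials. It was proved by Sokolov \cite{sok}, and we know of no other proof; the version for
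real potentials in \cite{sok2} refers back to it. That proof goes through ten lemmas. They establish WKB
asymptotics with correction terms for the eigenfunctions, then asymptotics for associated functions of every
order, separately for convergent and divergent $\int|V|^{-1/2}dx$, and then the invariance of $K$ under
intertwining.

Here we dispense with these expansions. We replace $K$ by the weaker condition $V'=o(|V|^{3/2})$, whose
invariance is immediate from the Riccati equation. For eigenfunctions we need only the limit of
$u'/(u\sqrt{V-\lambda})$. For associated functions we need only to tell rapid growth from rapid decay.

Several ingredients have earlier sources. From \cite{sok} we keep the idea of factorizing the intertwining
operator near infinity only, within an auxiliary class of potentials, and the formula for the derivative of the
transformed potential. The factorization and the product formula in Lemma 4 are known from \cite{crum,ansok}.
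Lemma 1 is a statement of the classical Poincar\'e--Perron type (see \cite{hartman}), and Lemma 2 is a rescaled
form of the Esclangon--Landau principle that a bounded solution has bounded derivatives (see \cite{gunzler}).
The count in Lemma 5 is an algebraic counterpart of the rule that SUSY transformations multiply the Jost
function by a rational factor \cite{samst}. Everything we use, beyond linear algebra and the basic theory of
linear differential equations, is proved below.

Sec.~2 fixes the notation and the assumptions. Sec.~3 describes the associated functions normalizable at one
infinity, and Sec.~4 shows that intertwining preserves them. The Index Theorem is stated and proved in
Sec.~5. Examples, including potentials outside $K$, are given in Sec.~6.

\section{Intertwined Hamiltonians and admissible spectral values}

As in \cite{acs}, we consider operators on the real axis,
\be
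h^+=-\partial^2+V_1,\qquad h^-=-\partial^2+V_2,\qquad q^-=\partial^N+b\,\partial^{N-1}+\ldots,
\qquad q^-h^+=h^-q^-, \label{int}
\ee
where $V_1\in C^\infty$, $V_2$ is continuous and the coefficients of $q^-$ belong to $C^2$.

In fact all these functions are smooth. A zero-mode of $q^-$ is of class $C^{N+2}$, so (\ref{int}) shows that
$h^+$ maps the $N$-dimensional space $\ker q^-$ into itself. The elements of a Jordan basis of this space are
smooth, since each solves $(h^+-\mu)f=g$ with $g$ equal to zero or to the preceding element. The coefficients of
$q^-$ are ratios of determinants built from this basis, with its non-vanishing Wronskian as denominator, so they
are smooth too. Comparing the coefficients of $\partial^N$ in (\ref{int}) gives $V_2=V_1+2b'$.

The transposed operator $q^+=(q^-)^t$, where $\partial^t=-\partial$, therefore satisfies $h^+q^+=q^+h^-$. We
write ${\bf S}^\pm$ for the matrix of $h^\pm$ on $\ker q^\mp$. One says that $q^-$ {\it can be stripped off} if
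$q^-=\hat q\,(h^+-\mu)$ for some number $\mu$ and some differential operator $\hat q$.

\head{\bf Definition 1.} Let $h=-\partial^2+V$, $\lambda\in\mathbb C$ and $T=h-\lambda$. The space of formal
eigenfunctions and associated functions is ${\cal F}=\bigcup_n\ker T^n$. Its elements that are square integrable
near $+\infty$ (near $-\infty$) are called {\it normalizable} there and form a subspace $L_\ua$ (respectively
$L_\da$). The {\it algebraic multiplicity} of $\lambda$ is
$$\nu=\dim(L_\ua\cap L_\da).$$
For $h^\pm$ we write ${\cal F}^\pm$, $L^\pm_{\ua}$, $L^\pm_{\da}$, $\nu_\pm$. The argument does not need $\nu$ to
be finite, and the value $+\infty$ is allowed throughout.

\head{\bf Definition 2.} Let $V$ be smooth near $+\infty$ and put $\sigma=|V|^{1/2}$. A number $\lambda$ is
{\it admissible for $V$ at $+\infty$} if, as $x\to+\infty$:

1) $\sigma$ is bounded below by a positive constant;

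2) $V'=o(\sigma^3)$;

3) $(V-\lambda)/|V|$ stays in a compact subset of $\mathbb C\setminus(-\infty,0]$.

\noindent Admissibility at $-\infty$ is defined by the reflection $x\to-x$. We call $\lambda$ {\it admissible}
if it is so at both infinities.

\medskip
The class $K$ of \cite{acs} consists of the smooth potentials for which $\im V=o(\re V)$ at $\pm\infty$ and for
which, on some half-lines $\pm x\ge R_0$, one has $\re V\ge\varepsilon>0$ and
\be
\Big(\int_{\pm R_0}^x\sqrt{|V|}\,dx_1\Big)^2\Big(\frac{|V'|^2}{|V|^3}+\frac{|V''|}{|V|^2}\Big)=O(1). \label{K}
\ee
{\it If $V\in K$, then every $\lambda$ with $\lambda\le0$ or $\im\lambda\ne0$ is admissible.} Indeed,
condition 1) is clear, and 2) holds because the integral in (\ref{K}) is unbounded. Finally,
$(V-\lambda)/|V|=1-\lambda/|V|+o(1)$, and $1-\lambda/|V|$ lies on the segment from $1$ to
$1-\lambda/\varepsilon$, which does not meet $(-\infty,0]$.

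\section{Associated functions normalizable at one infinity}

In this section $\lambda$ is admissible for $V$ at $+\infty$, and all estimates refer to large $x$. A solution
of a linear equation is determined by its values near $+\infty$, so we may pass to a smaller half-line at will.
Let $p=\sqrt{V-\lambda}$ be the principal root. By Definition 2 there are constants $c,C>0$ such that
\be
c\sigma\le\re p\le|p|\le C\sigma,\qquad p'/p=o(\sigma),\qquad \sigma'/\sigma=o(\sigma). \label{p}
\ee

\head{\underline{{\bf Lemma 1}: on logarithmic derivatives.}} {\it Every solution $u\not\equiv0$ of $Tu=0$ is
free of zeroes for large $x$, and $u'/(pu)$ tends to $+1$ or to $-1$. The limit $+1$ occurs for some solution.}

\head{\bf Proof.} The ratio $z=(u'+pu)/(u'-pu)$ is a continuous function with values in
$\mathbb C\cup\{\infty\}$. Where $z\ne0,\infty$, the equation $u''=p^2u$ gives
$$\frac{z'}{z}=2p+\frac{p'}{2p}\Big(z-\frac1z\Big).$$
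Let $M>1$. By (\ref{p}) there is a point $x_M$, independent of $u$, such that $(\ln|z|)'$ exceeds a positive
constant whenever $x\ge x_M$ and $1/M\le|z|\le M$. So if $|z|\ge1/M$ at some point $x\ge x_M$, then $|z|$
reaches $M$ and never falls below $M$ again. As $M$ is arbitrary, either $z\to0$ or $z\to\infty$. The zeroes of
$u$ are the points where $z=1$, and $u'/(pu)=(z+1)/(z-1)$. This proves the first claim. A solution vanishing at
$x_M$ has $z(x_M)=1$, so for it $z\to\infty$ and the limit is $+1$. \qed

Normalizability of $f\in{\cal F}$ says nothing, on the face of it, about $Tf$. The following crude bound is all
that we need.

\head{\underline{{\bf Lemma 2}: on polynomial bounds.}} {\it If $f\in L_\ua$, then
$T^jf=O(\sigma^{2j+1/2})$ for every $j\ge0$.}

\head{\bf Proof.} Let $T^nf=0$. Take a large $x$ and put $\ell=\eta/\sigma(x)$, where the constant
$\eta\in(0,1]$ will be chosen below. Since $(1/\sigma)'\to0$, we have $\sigma\le2\sigma(x)$ on $[x,x+\ell]$. On
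$0\le s\le1$ the functions $F_j(s)=\ell^{2j}(T^jf)(x+\ell s)$ satisfy
$$F_j''=aF_j-F_{j+1}\quad(0\le j<n),\qquad F_n=0,$$
where $a(s)=\ell^2p^2(x+\ell s)$, so that $|a|\le4C^2\eta^2$. Let $d=(F_j(0),F_j'(0))_{j<n}\in\mathbb C^{2n}$ be
the initial data.

If $a$ is replaced by $0$ and $d$ is kept, then $F_0$ becomes the polynomial of degree less than $2n$ whose
derivatives at $0$ are, up to signs, the components of $d$. By the equivalence of norms on $\mathbb C^{2n}$, its
norm in $L^2(0,1)$ is at least $2c_n|d|$ with $c_n>0$. By Gronwall's inequality, $F_0$ differs from this
polynomial by $O(\eta^2)|d|$, uniformly in $s$ and $x$. Hence for a small $\eta$, independent of $x$,
$$c_n\ell^{2j}|T^jf(x)|\le c_n|d|\le\|F_0\|_{L^2(0,1)}\le\ell^{-1/2}\|f\|_{L^2(x,\infty)}.\eqno\square$$

Put $\rho=x\sigma$ and call a function {\it rapidly decreasing} if it is $O(\rho^{-m})$ for every $m$. Such a
function is square integrable near $+\infty$, and remains rapidly decreasing after multiplication by a factor
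$O(\sigma)$.

\head{\underline{{\bf Lemma 3}: on the normalizable chain.}} {\it The following statements hold:

1) if $f\in L_\ua$, then $f$ and $f'$ are rapidly decreasing;

2) $TL_\ua=L_\ua$, and $L_\ua(j)=L_\ua\cap\ker T^j$ has dimension $j$ for every $j\ge0$;

3) the only $T$-invariant subspaces of $L_\ua$ are the spaces $L_\ua(j)$ and $L_\ua$ itself.}

\head{\bf Proof.} Take the solution $u$ of Lemma 1 with $w=u'/u\sim p$, free of zeroes for $x\ge R$. Since
$\re w\ge c\sigma/2$ and $\rho'/\rho=o(\sigma)$, there is $\gamma>0$ such that for each $m$ and large $x$
$$\big(|u|\rho^{-m}\big)'\ge\gamma|u|\rho^{-m},\qquad
-\big(|u|^{-1}\rho^{-m}\big)'\ge\gamma|u|^{-1}\rho^{-m}.$$
Thus $u$ grows faster than every power of $\rho$. Integrating the two inequalities, we also see that if $g$ is
continuous and rapidly decreasing, then $u^{-1}\int_R^xug$ and $u\int_x^\infty g/u$ are rapidly decreasing.

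For such a $g$ we solve $Tf=g$ by means of $T=-(\partial+w)(\partial-w)$. The general solution is
\be
f=u\Big(B-\int_x^\infty\frac yu\,dx_1\Big),\qquad y=\frac1u\Big(A-\int_R^xug\,dx_1\Big), \label{sol}
\ee
with arbitrary constants $A$ and $B$. Here $y$ is rapidly decreasing. So there are two possibilities: if $B=0$,
then $f$ and $f'=y+wf$ are rapidly decreasing, and if $B\ne0$, then $f$ grows faster than every power of $\rho$.

Now let $f\in L_\ua$ and $T^nf=0$. If $T^{j+1}f$ is rapidly decreasing, then so are $T^jf$ and its derivative,
because Lemma 2 excludes the second possibility. Descending from $j=n-1$ to $j=0$ we obtain 1), and also
$TL_\ua\subset L_\ua$.

For $g\in L_\ua$, the solutions of $Tf=g$ lying in $L_\ua$ are exactly those with $B=0$. Hence $T$ maps $L_\ua$
onto itself with a one-dimensional kernel, which gives 2). If $f\in L_\ua(j)\setminus L_\ua(j-1)$, then
$f,Tf,\ldots,T^{j-1}f$ are independent and so span $L_\ua(j)$. This gives 3). \qed

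\section{Darboux transformations near infinity}

The intermediate Hamiltonians in a factorization of $q^-$ may be singular, but by Lemma 1 they are smooth near
infinity. This is enough for our purpose.

\head{\underline{{\bf Lemma 4}: on invariance under intertwining.}} {\it Let: 1) the relations (\ref{int}) hold
near $+\infty$, with smooth coefficients; 2) $P(E)=\det(E-{\bf S}^+)$; 3) $\lambda$ and all zeroes of $P$ be
admissible for $V_1$ at $+\infty$. Then:

1) $\lambda$ is admissible for $V_2$ at $+\infty$;

2) $q^-L^+_\ua\subset L^-_\ua$ and $q^+L^-_\ua\subset L^+_\ua$;

3) $q^+q^-=P(h^+)$ near $+\infty$, and $\det(E-{\bf S}^-)=P(E)$.}

\head{\bf Proof.} We use induction on $N$; for $N=0$ there is nothing to prove. Choose $u\not\equiv0$ in
$\ker q^-$ with $h^+u=\mu u$, and put $\sigma=|V_1|^{1/2}$. By Lemma 1, $w=u'/u$ is smooth near $+\infty$ and
$w^2\sim V_1-\mu$. Therefore
$$w=O(\sigma),\qquad w'=V_1-\mu-w^2=o(\sigma^2).$$
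With $r=\partial-w$ we have $h^+=r^tr+\mu$. Its partner $\tilde h=rr^t+\mu$ has the potential
$\tilde V=V_1-2w'$. Since $w''=V_1'-2ww'$, we get
\be
\tilde V=V_1\,(1+o(1)),\qquad \tilde V'=-V_1'+4ww'=o(\sigma^3). \label{inv}
\ee
So every number admissible for $V_1$ at $+\infty$ is admissible for $\tilde V$ there. The operators $r$ and
$r^t=-\partial-w$ intertwine $h^+$ and $\tilde h$. As $w=O(\sigma)$, Lemma 3 shows that they map the spaces
$L_\ua$ of these two Hamiltonians into each other.

Since $q^-u=0$, division by $r$ gives $q^-=\tilde q\,r$. From
$\tilde q\tilde h\,r=q^-h^+=h^-\tilde q\,r$ it follows that $\tilde q\tilde h=h^-\tilde q$. The operator $r$
identifies $\ker q^-/\mathbb Cu$ with $\ker\tilde q$. Hence $P(E)=(E-\mu)\tilde P(E)$, where $\tilde P$ is the
characteristic polynomial of $\tilde h$ on $\ker\tilde q$. The induction hypothesis thus applies to $\tilde h$,
$h^-$, $\tilde q$. It yields 1) and 2), as well as
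$$q^+q^-=r^t\tilde P(\tilde h)\,r=r^tr\,\tilde P(h^+)=P(h^+).$$
Finally, $\tilde q^{\,t}$ identifies $\ker q^+/\ker\tilde q^{\,t}$ with $\ker r^t$, on which $\tilde h$ acts as
$\mu$. So $\det(E-{\bf S}^-)=(E-\mu)\tilde P(E)$. \qed

By reflection, Lemmas 1--4 hold at $-\infty$ as well, with $L_\da$ in place of $L_\ua$.

\section{Jordan cells of the partners and the Index Theorem}

We return to (\ref{int}) on the whole axis and assume that $\lambda$ and the eigenvalues of ${\bf S}^+$ are
admissible for $V_1$. Let $k\ge0$ be the multiplicity of $\lambda$ as a zero of $P$, and put
$$Z^\pm={\cal F}^\pm\cap\ker q^\mp,\qquad k^\pm_\ua=\dim(Z^\pm\cap L^\pm_\ua),\qquad
k^\pm_\da=\dim(Z^\pm\cap L^\pm_\da).$$
By Lemma 4, $\dim Z^+=\dim Z^-=k$, and Lemma 3 applies to both Hamiltonians.

\head{\underline{{\bf Lemma 5}: on the balance of dimensions.}} {\it Under these assumptions,
\be
k^+_\ua+k^-_\ua=k^+_\da+k^-_\da=k, \label{dual}
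\ee
\be
\nu_-+k^+_\ua+k^+_\da=\nu_++k. \label{count}
\ee}

\head{\bf Proof.} Since $\ker q^-$ is finite-dimensional, $q^-L^+_\ua$ is an infinite-dimensional invariant
subspace of $L^-_\ua$. By Lemma 3 it is all of $L^-_\ua$. In the same way,
\be
q^\mp L^\pm_\ua=L^\mp_\ua,\qquad q^\mp L^\pm_\da=L^\mp_\da. \label{onto}
\ee
Consequently the kernel of $q^+q^-$ on $L^+_\ua$ has dimension $k^+_\ua+k^-_\ua$. But $q^+q^-=P(h^+)$ is
$(h^+-\lambda)^k$ times an operator invertible on ${\cal F}^+$, so this kernel is $L^+_\ua(k)$. The same holds at
$-\infty$, and (\ref{dual}) follows.

Now consider the space
$$X=\{(f,g)\in L^+_\ua\times L^+_\da:\ q^-f=q^-g\}.$$
By (\ref{onto}), the map $(f,g)\mapsto q^-f$ takes $X$ onto $L^-_\ua\cap L^-_\da$. Its kernel has dimension
$k^+_\ua+k^+_\da$. The map $(f,g)\mapsto f-g$ takes $X$ into $Z^+$, with kernel of dimension $\nu_+$. Therefore
$$\nu_-+k^+_\ua+k^+_\da=\dim X\le\nu_++k.$$
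Exchanging the two Hamiltonians gives $\nu_++k^-_\ua+k^-_\da\le\nu_-+k$. By (\ref{dual}), this is the opposite
inequality. \qed

Suppose now that $q^-$ cannot be stripped off. Then each of $Z^\pm$ is a single Jordan cell, or zero. Indeed, if
$Z^+$ contained two independent eigenfunctions, division by $h^+-\lambda$ would give
$q^-=\hat q\,(h^+-\lambda)$, since a non-zero remainder of order at most one cannot annihilate both. If $Z^-$
did, we would similarly have $q^+=\hat q\,(h^--\lambda)$. Cancelling $h^--\lambda$ in $h^+q^+=q^+h^-$ would give
$h^+\hat q=\hat qh^-$, so $q^+=(h^+-\lambda)\hat q$ and $q^-=\hat q^{\,t}(h^+-\lambda)$.

Thus $Z^\pm$ has a canonical basis $\varphi^\mp_0,\ldots,\varphi^\mp_{k-1}$, with
$$(h^\pm-\lambda)\varphi^\mp_0=0,\qquad (h^\pm-\lambda)\varphi^\mp_j=\varphi^\mp_{j-1}.$$
Let $n_\pm$ be the number of the functions $\varphi^\mp_j$ that are normalizable at both infinities, and $n_0$ the
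number of those normalizable at exactly one. The proof below shows that $n_0$ is the same for the two bases.

\head{{\bf Index Theorem}: \underline{on Jordan cells of intertwined Hamiltonians.}}\\
{\it Let: 1) $h^\pm$ and $q^-$ be as in (\ref{int}); 2) $\lambda$ and all eigenvalues of ${\bf S}^+$ be
admissible for $V_1$, which is the case if $V_1\in K$ and each of these numbers is non-positive or non-real;
3) it be impossible to strip off $q^-$. Then:

1) $\nu_+-n_+=\nu_--n_-$;

2) if $n_0>0$, then $\nu_+-n_+=\nu_--n_-=0$;

3) if $\lambda$ is not an eigenvalue of ${\bf S}^\pm$, then $\nu_+=\nu_-$.}

\head{\bf Proof.} An invariant subspace of a Jordan cell is spanned by an initial segment of its canonical basis.
Applying this to $Z^\pm\cap L^\pm_\ua$, we find that $\varphi^\mp_j$ is normalizable at $+\infty$ exactly when
$j<k^\pm_\ua$. Likewise it is normalizable at $-\infty$ exactly when $j<k^\pm_\da$. With (\ref{dual}) this gives
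$$n_+=\min\{k^+_\ua,k^+_\da\},\qquad n_-=k-\max\{k^+_\ua,k^+_\da\},\qquad
n_0=|k^+_\ua-k^+_\da|=|k^-_\ua-k^-_\da|.$$
So $n_--n_+=k-k^+_\ua-k^+_\da$, and 1) is Eq.~(\ref{count}). Statement 3) is the case $k=0$.

For 2), suppose that $j=k^+_\ua<k^+_\da$; the other case is symmetric. The invariant subspace
$L^+_\ua\cap L^+_\da$ of $L^+_\da$ contains $\varphi^-_0,\ldots,\varphi^-_{j-1}$, but not
$\varphi^-_j\in L^+_\da(j+1)$. By Lemma 3 it equals $L^+_\da(j)$. Hence $\nu_+=j=n_+$, and 1) gives
$\nu_-=n_-$. \qed

\noindent\underline{Remark.} For $V_1\in K$ this is the whole of Theorem 3 of \cite{acs}, and (\ref{dual})
recovers Lemma 4 of that paper. The fact that $V_2$ again belongs to $K$ (Lemma 1 of \cite{acs}) is neither used
nor reproved here.

\section{Examples}

\subsection{A Jordan cell of rank 2}

Take the model of \cite[Sec.~7.1]{acs} with the energy shifted by one. Here $V_1=1$, $\lambda=1-\alpha^2$ with
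$\alpha>0$, and $\ker q^-$ is spanned by $\cosh\alpha x$ and $(x-z)\sinh\alpha x$ with $\im z\ne0$. Their
Wronskian is proportional to $\sinh2\alpha x+2\alpha(x-z)$ and has no real zeroes. The value $\lambda$ is
admissible, $k=2$, and $k^+_\ua=k^+_\da=\nu_+=0$. Eq.~(\ref{count}) gives $\nu_-=2$, in agreement with the
explicit solution found there.

\subsection{Potentials with a large imaginary part}

Let $V_1$ be smooth, and suppose that at both infinities
$$|V_1|\to\infty,\qquad |\arg V_1|\le\pi-\delta\quad(\delta>0),\qquad V_1'=o(|V_1|^{3/2}).$$
Then every complex number is admissible, so the Index Theorem holds with no restriction on $\lambda$ or on the
spectrum of ${\bf S}^+$. This covers $ix^3$, and every smooth potential equal to $x^{2n}(ix)^\epsilon$ for large
$|x|$, where $n\ge1$ and $|\epsilon|<2$; the eigenvalue problem is always posed on the real axis. The case
$|\epsilon|<1$ is the model of semihard non-Hermiticity to which the authors of \cite{acs} hoped to extend their
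theorem.

\section{Conclusions}

The Index Theorem rests on two facts. At each infinity the normalizable functions form one infinite Jordan
chain, and the intertwining operators map the chains of the two partners onto each other. The rest is the count
(\ref{count}), which holds even when $q^-$ can be stripped off. Spectral values in the continuum or at its
threshold are not covered, because the separation into rapidly growing and rapidly decreasing solutions is lost
there.

\end{document}
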